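\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\SW}{\mathsf{SW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pool}{\mathrm{Pool}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\pp}{\mathbf{p}}

\title{Combinatorial Walrasian Equilibrium Beyond One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial Walrasian equilibrium (CWE), a seller packs indivisible items into bundles and prices the bundles so that all buyers can receive their favorite purchases at once. Feldman, Gravin and Lucier proved that every market has a CWE with half of the optimal welfare, and conjectured that two thirds is attainable.

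We improve their guarantee for arbitrary valuations. For every allocation $\YY$ there is a CWE whose welfare is at least half that of $\YY$, plus a constant fraction of the best revenue obtainable by charging the winners of $\YY$ one common price. Hence every market with $n$ buyers has a CWE with a $\frac12+\Omega(1/\log n)$ fraction of the optimal welfare. The gain is a constant whenever a constant share of the optimum comes from buyers of comparable value. The proof replaces fixed reserve prices by externalities in an auxiliary market, and is not computationally efficient. We also give a polynomial-time guarantee, which equals $3/5$ when the winners of $\YY$ have equal values. The two-thirds conjecture remains open.
\end{abstract}

\section{Introduction}

Prices are a simple way to coordinate a market, but with indivisible items and general preferences they may fail to support any good outcome. A seller who can repackage the items before pricing them is in a much better position. This paper asks how much welfare such a seller can guarantee.

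\paragraph{Background: Combinatorial Walrasian Equilibrium}
Feldman, Gravin and Lucier~\cite{FGL} formalized this setting. The seller partitions the items into bundles and gives each bundle a price. A buyer may purchase any collection of bundles for the sum of their prices. The outcome is a \emph{combinatorial Walrasian equilibrium} (CWE) if every buyer receives a utility-maximizing collection; some items may stay unsold.

The main theorem of~\cite{FGL} converts any allocation into a CWE with at least half of its welfare, with no restriction on the valuations. The same paper gives a market in which no CWE is noticeably better than $2/3$ of the optimum, and conjectures that $2/3$ is the right answer. To our knowledge, the guarantee of $1/2$ for general markets has not been improved since.

\paragraph{Our Results}
Let $\YY$ be an allocation in which buyer $i$ has value $w_i$. Write $\SW(\YY)=\sum_i w_i$ and
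\[
R(\YY)=\max_{t>0}\ t\cdot|\{i: w_i\ge t\}|.
\]
This is the largest revenue from offering each buyer its part of $\YY$ at one common price.

\medskip
\noindent{\bf Result 1 (more than half of the welfare):}
For arbitrary valuations and every allocation $\YY$, there is a CWE with welfare at least $\frac12\SW(\YY)+\frac1{200}R(\YY)$.
\medskip

In particular, every market with $n$ buyers and $m$ items has a CWE with at least a
\[
\frac12+\frac{1}{200\,(1+\ln\min\{n,m\})}
\]
fraction of the optimal welfare. If a constant share of the optimum comes from buyers whose values are within a constant factor of one another, the fraction exceeds $1/2$ by a constant, whatever the other buyers look like.

The algorithm behind Result~1 solves welfare-maximization problems exactly, so this is an existence result. For benchmarks whose winners all have comparable values, a much simpler argument gives an efficient algorithm.

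\medskip
\noindent{\bf Result 2 (polynomial time):}
Suppose $\YY$ gives positive value to $k$ buyers, the least of these values being $w$. A CWE with welfare at least $\frac12\SW(\YY)+\frac1{10}kw$ can be found with polynomially many demand queries.
\medskip

These results fall short of the conjecture. In the worst case our gain over $1/2$ tends to zero as the market grows, and we do not obtain an absolute constant above $1/2$ for all markets.

\paragraph{Our techniques}
The algorithm of~\cite{FGL} protects each bundle $Y_i$ by the reserve price $w_i/2$. If the bundle sells, it earns this price; if it does not, buyer $i$ has utility at least $w_i/2$. Moving the reserve helps one of these cases and hurts the other.

We protect $Y_i$ by a \emph{shadow} of buyer $i$, a fictitious agent with $i$'s valuation reduced by a margin. A real buyer pays the loss that its purchase causes to the fictitious agents, after they have been optimally reassigned. In particular, a displaced shadow may move to another bundle. These nonlinear prices never decrease, which yields a stable outcome. The bundles that shadows hold at the end are left unsold.

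The benefit is that we learn more about the final state. A buyer whose shadow survives gets a bundle worth at least the shadow's value plus the margin. A buyer who gets nothing forces a high price on every bundle its shadow ever held. Informally, a factor of two is then lost only if value moves from smaller buyers into larger bundles. We profit from this movement by giving larger buyers proportionally larger margins. The margins have a bounded range, which we spend around a single scale $t$; this is the source of the logarithm.

\paragraph{Related Work}
The closest work is~\cite{FGL}. We take from it the ascending process with irrevocable merges and the division of welfare into revenue and utility. Later work mostly studied variants of the concept. Feldman and Lucier~\cite{FL} required in addition that the market clear, and showed that superadditive buyers then lose no welfare. Dobzinski, Feldman, Talgam-Cohen and Weinstein~\cite{DFTW} studied the same requirement. They proved a tight $2/3$ for two buyers, and showed that a logarithmic loss can be unavoidable with many buyers. They also stated the algorithm of~\cite{FGL} for arbitrary starting prices, which we use for Result~2. Limits of stable pricing without bundles appear in~\cite{FGL2}.

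Charging a buyer its externality is the idea of Vickrey, Clarke and Groves; see, e.g.,~\cite{Clarke}. Running an ascending process with a small increment and passing to the limit follows Kelso and Crawford~\cite{KC}. Our exchange arguments are a version, for bundles, of the familiar alternating-path argument for assignments.

\section{Model and preliminaries}

There is a set $M$ of $m$ items and a set $N=\{1,\dots,n\}$ of buyers. Buyer $i$ has a non-decreasing valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. An \emph{allocation} $\XX=(X_0,\dots,X_n)$ is a partition of $M$, where $X_0$ is unsold and parts may be empty. Its welfare is $\SW(\XX)=\sum_{i\in N}v_i(X_i)$. We write $x^+=\max\{x,0\}$.

Give each part $X_j$ a price $p_j\ge0$, with $p_j=0$ if $X_j=\emptyset$. The pair $(\XX,\pp)$ is a CWE if
\begin{equation}\label{eq:cwe}
v_i(X_i)-p_i\ \ge\ v_i\Big(\bigcup_{j\in J}X_j\Big)-\sum_{j\in J}p_j
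\end{equation}
for all $i\in N$ and $J\subseteq\{0,\dots,n\}$. A nonempty $X_0$ can be priced above every buyer's value for $M$, so it suffices to check $J\subseteq N$.

Throughout, $\YY$ is a given allocation, $w_i=v_i(Y_i)$, $I=\{i:w_i>0\}$, and $V=\bigcup_{i\in I}Y_i$. We assume $I\neq\emptyset$, since otherwise selling nothing meets all our bounds. Items outside $V$ are never sold.

\subsection{Approximate stability}

Call $(\XX,\pp)$ \emph{$\eps$-stable} if~\eqref{eq:cwe} holds up to an additive $\eps$ for all $i\in N$ and $J\subseteq N$.

\begin{lemma}\label{lem:limit}
Suppose that for all sufficiently small $\eps>0$ there is an $\eps$-stable pair with welfare at least $B-n\eps$. Then there is a CWE with welfare at least $B$.
\end{lemma}
\begin{proof}
Taking $J=\emptyset$ shows that $p_i\le v_i(M)+\eps$ for $i\in N$. There are finitely many allocations. So along some sequence $\eps\to0$ the allocation is constant and the prices converge. The limit satisfies~\eqref{eq:cwe} for $J\subseteq N$ and has welfare at least $B$.
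\end{proof}

\subsection{Half-value reserves: a tight example}

A sharper analysis of the algorithm of~\cite{FGL} cannot give our results. Take two items, where buyer $i\in\{1,2\}$ wants only item $i$ and values it at $1$. Buyer $3$ wants only the pair, and values it at $1+\eta$ for a small $\eta>0$. Starting from the optimal allocation, that algorithm prices each item at $1/2$. If buyer $3$ is served first, the items are merged for good, and the welfare is $1+\eta$ out of $2$.

\section{Social welfare approximation}

This section proves our main result.

\begin{theorem}\label{th:main}
For every valuation profile and every allocation $\YY$, there is a CWE $(\XX,\pp)$ with
\[
\SW(\XX)\ \ge\ \tfrac12\SW(\YY)+\tfrac1{200}R(\YY).
\]
\end{theorem}

We first describe the algorithm and show that its prices only rise. We then derive inequalities satisfied by its final state, and finally choose its parameters.

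\subsection{The algorithm}

The parameters are a \emph{margin} $\phi_i\in(0,w_i)$ for each $i\in I$ and an increment $0<\eps<\min_{i\in I}\phi_i$. Let $c_i=w_i-\phi_i$.

The algorithm maintains a partition of $V$ into \emph{lots}. Lots may merge but never split. In this section, a \emph{set} always means a union of lots, possibly empty. The algorithm also maintains fictitious agents called \emph{keepers}. Each keeper $k$ holds one lot $L_k$, distinct from those of the other keepers, and has a \emph{level} $\ell_k>0$. There are two kinds.
\begin{itemize}
\item The \emph{shadow} of a buyer $i\in I$ has valuation $a_k(S)=\min\{\ell_k,\,(v_i(S)-\phi_i)^+\}$.
\item A \emph{tag} marks a lot currently sold to a real buyer, and its level is the price of that lot. Its valuation is $a_k(S)=\ell_k$ if $L_k\subseteq S$, and $a_k(S)=0$ otherwise.
\end{itemize}
We maintain the invariant $a_k(L_k)=\ell_k$. The level of a lot is that of its keeper, or $0$ if it has none. Let $\ell(S)$ be the total level of the lots in $S$.

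Let $\Omega(S)$ be the largest total value the keepers can get from an allocation of the lots in $S$. No keeper values anything above its level, so $\Omega(V)=\ell(V)$. The \emph{cost} of a set $S$ is its externality
\[
F(S)=\ell(V)-\Omega(V\setminus S).
\]
Keepers whose lots are outside $S$ can stay where they are, so $0\le F(S)\le\ell(S)$.

Buyers take turns choosing their best set at these costs. After each sale the keepers are reassigned optimally, and each keeper's level drops to the value of its new holding. Algorithm~\ref{alg} gives the details.

\begin{algorithm}[t]
\caption{Shadow-market CWE algorithm}\label{alg}
\textbf{Input:} valuations, allocation $\YY$, margins $(\phi_i)_{i\in I}$, increment $\eps$\\
\textbf{Output:} an $\eps$-stable pair $(\XX,\pp)$
\begin{algorithmic}[1]
\STATE For each $i\in I$, create the lot $Y_i$, held by the shadow of $i$ at level $c_i$
\STATE $\Pool\leftarrow N$; $X_i\leftarrow\emptyset$ and $p_i\leftarrow0$ for all $i\in N$
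\WHILE{$\Pool\ne\emptyset$}
\STATE Remove any buyer $i$ from $\Pool$
\STATE Choose a set $C$ maximizing $v_i(C)-F(C)$, breaking ties in favor of larger $v_i(C)$
\STATE $u_i\leftarrow v_i(C)-F(C)$
\IF{$u_i>\eps$}
\STATE $X_i\leftarrow C$; $p_i\leftarrow F(C)+\eps$
\STATE \textbf{Reassign}$(C)$
\STATE Merge $C$ into one lot, held by a new tag of buyer $i$ at level $p_i$
\ENDIF
\ENDWHILE
\STATE \textbf{Return} $(\XX,\pp)$, where $X_0$ consists of all other items
\end{algorithmic}
\medskip
\textbf{Reassign}$(C)$:
\begin{algorithmic}[1]
\STATE Choose an allocation $(A_k)$ attaining $\Omega(V\setminus C)$ in which each tag gets its own lot or nothing
\FOR{each keeper $k$}
\IF{$a_k(A_k)>0$}
\STATE $\ell_k\leftarrow a_k(A_k)$; merge $A_k$ into one lot, which becomes $L_k$
\ELSE
\STATE Delete $k$; if $k$ was the tag of buyer $j$, set $X_j\leftarrow\emptyset$, $p_j\leftarrow0$ and add $j$ to $\Pool$
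\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The invariant is clearly preserved, and the valuation of a surviving keeper can only decrease. A sale changes $\ell(V)$ to $\Omega(V\setminus C)+F(C)+\eps$, so it raises $\ell(V)$ by exactly $\eps$. Each buyer has at most one tag, and its level is below $v_i(M)$. Thus $\ell(V)$ is bounded and there are finitely many sales. Buyers return to the pool only during sales, so the algorithm terminates.

\subsection{Monotonicity}

We will twice use the following construction. Let $C$ be a set, let $(A_k)$ allocate lots outside $C$ to the keepers, and let $K$ be a collection of keepers. For $Q\subseteq K$ write $A(Q)=\bigcup_{k\in Q}A_k$. Start with $Q=\emptyset$, and repeatedly add any keeper of $K$ whose lot lies in $C\cup A(Q)$. We call the result the \emph{cascade} of $C$ in $K$. It satisfies
\begin{equation}\label{eq:cascade}
k\in Q\iff L_k\subseteq C\cup A(Q)\qquad\text{for all }k\in K.
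\end{equation}

We need a slightly more general statement than monotonicity of $F$. Fix \emph{caps} $\tau=(\tau_i)_{i\in I}$ with $\tau_i\in[0,\infty]$. Define $\Omega^\tau$ like $\Omega$, but with the valuation of $i$'s shadow truncated at $\tau_i$. Say that $S$ \emph{covers} $\tau$ if, for each $i$ whose shadow has level above $\tau_i$, the lot of that shadow lies in $S$.

\begin{lemma}\label{lem:exchange}
If $S$ covers $\tau$ and the set $C$ is disjoint from $S$, then
\[
\Omega^\tau(V\setminus S)\ \ge\ \Omega^\tau(V\setminus(S\cup C))+F(C).
\]
\end{lemma}
\begin{proof}
Let $(A_k)$ attain $\Omega^\tau(V\setminus(S\cup C))$, and let $Q$ be the cascade of $C$ among all keepers. By~\eqref{eq:cascade}, the lots of $Q$ lie outside $S$. Since $S$ covers $\tau$, the caps do not change the valuation of any keeper in $Q$. Let $D=\sum_{k\in Q}(\ell_k-a_k(A_k))$.

First give $A_k$ to each $k\in Q$ and let the other keepers retain their lots. By~\eqref{eq:cascade} this is feasible and avoids $C$. Its uncapped value is $\ell(V)-D$, so $D\ge F(C)$.

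Next let the keepers of $Q$ retain their lots and give $A_k$ to each $k\notin Q$. The lots of $Q$ lie in $C\cup A(Q)$, so this is also feasible, and it avoids $S$. Its capped value is $\Omega^\tau(V\setminus(S\cup C))+D$.
\end{proof}

A union of final lots is a set at every stage of the algorithm, so the next statement makes sense.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $S$ be a union of final lots that covers $\tau$ at every stage. Then
\[
G=\ell(V)-\Omega^\tau(V\setminus S)
\]
never decreases, and at termination $G\le\ell(S)$. In particular, taking all caps infinite, $F(S)$ never decreases.
\end{lemma}
\begin{proof}
Consider a sale of $C$, and evaluate $\Omega^\tau$ and $F$ before the sale. Since $\ell(V)$ rises by $\eps$, it suffices to show that after the sale every allocation of $V\setminus S$ has capped value at most $\Omega^\tau(V\setminus S)+\eps$.

All keepers except the new tag existed before the sale, with valuations at least as large. If the new tag does not receive $C$, the value is therefore at most $\Omega^\tau(V\setminus S)$. If it does, then $C$ is disjoint from $S$, and by Lemma~\ref{lem:exchange} the value is at most
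\[
F(C)+\eps+\Omega^\tau(V\setminus(S\cup C))\ \le\ \Omega^\tau(V\setminus S)+\eps.
\]

At termination, keepers whose lots are outside $S$ are unaffected by the caps and can retain their lots. Hence $\Omega^\tau(V\setminus S)\ge\ell(V)-\ell(S)$.
\end{proof}

\subsection{The final state}

From now on $X_i$, $p_i$ and $u_i$ denote final values. Let $s_i$ be the final level of $i$'s shadow, with $s_i=0$ if the shadow was deleted or $i\notin I$. The positive levels of the final lots are exactly the positive numbers among the $p_i$ and the $s_i$.

\begin{lemma}\label{lem:final}
The following hold for every buyer $i$.
\begin{enumerate}
\item[(a)] $u_i\ge v_i(S)-\ell(S)$ for every union $S$ of final lots. In particular, $u_i\ge0$.
\item[(b)] $p_i+u_i\le v_i(X_i)+\eps$.
\item[(c)] If $s_i>0$, then $u_i\ge\phi_i$ and $p_i+u_i\ge s_i+\phi_i$.
\end{enumerate}
Consequently $(\XX,\pp)$ is $\eps$-stable.
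\end{lemma}
\begin{proof}
Consider the last turn of buyer $i$. At that time $u_i\ge v_i(S)-F(S)$, and by Lemma~\ref{lem:mono} this cost is at most the final value of $\ell(S)$. This gives (a). If $i$ buys on this turn, it is never displaced afterwards, and (b) holds with equality. Otherwise $u_i\le\eps$ and $p_i=0$, and (b) holds again. Applying (a) and (b) to unions of sold lots gives $\eps$-stability.

For (c), all quantities refer to the start of $i$'s last turn. Its shadow $\sigma$ holds a lot $L$ at a level $\ell_\sigma\ge s_i$, and $v_i(L)\ge\ell_\sigma+\phi_i$. Thus $u_i\ge v_i(L)-F(L)\ge\phi_i>\eps$, and $i$ buys some set $C$. As $p_i+u_i=v_i(C)+\eps$, it remains to show that $v_i(C)\ge\ell_\sigma+\phi_i$.

Suppose not. Then $v_i(C)<v_i(L)$, so the lot $L$ is not in $C$. Also $a_\sigma(C)\ge v_i(C)-\phi_i$. Let $(A_k)$ attain $\Omega(V\setminus C)$, and let $Q$ be the cascade of $C$ among the keepers other than $\sigma$. By~\eqref{eq:cascade}, both of the following allocations are feasible.
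\begin{itemize}
\item Each $k\in Q$ gets $A_k$, the shadow $\sigma$ gets $C$, and all other keepers retain their lots.
\item The keepers of $Q$ retain their lots, and every other keeper $k$, including $\sigma$, gets $A_k$.
\end{itemize}
Their values sum to $\ell(V)-\ell_\sigma+a_\sigma(C)+\Omega(V\setminus C)$. The first uses $L$ only if $L\subseteq A(Q)$, and the second only if $L\subseteq A_k$ for some $k\notin Q$. So at least one of them avoids $L$, and the sum is at most $\ell(V)+\Omega(V\setminus L)$. Rearranging,
\[
F(L)\ \le\ F(C)+\ell_\sigma-a_\sigma(C)\ \le\ F(C)+v_i(L)-v_i(C).
\]
Thus $L$ is also an optimal choice for $i$, and it has a larger value than $C$. This contradicts the tie-breaking rule.
\end{proof}

The next lemma says where the initial levels end up. Think of $c_i$ as an interval of heights $y\in[0,c_i]$. The part at height $y$ can be accounted for in a final lot of level at least
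\[
h_i(y)=\max\{y,s_i\}+\phi_i-u_i .
\]
Below, $|\cdot|$ denotes length.

\begin{lemma}\label{lem:route}
For $z>0$, let $S_z$ be the union of the final lots of level greater than $z$. At termination,
\[
\ell(S_z)\ \ge\ \sum_{i\in I}\big|\{y\in[0,c_i]: h_i(y)>z\}\big|,
\qquad\text{and}\qquad
\ell(V)\ge\sum_{i\in I}c_i .
\]
\end{lemma}
\begin{proof}
The second inequality holds because $\ell(V)$ only increases. For the first, set $\tau_i=0$ if $s_i+\phi_i-u_i>z$. Otherwise set $\tau_i=z+u_i-\phi_i$, which is then at least $s_i\ge0$. In both cases the $i$th length equals $(c_i-\tau_i)^+$.

We claim that $S_z$ covers $\tau$ at every stage. Suppose that at some stage the shadow of $i$ has level $\lambda>\tau_i$. Since also $\lambda\ge s_i$, in both cases $\lambda+\phi_i-u_i>z$. The lot it holds is contained in a final lot $L$, so $v_i(L)\ge\lambda+\phi_i$. By Lemma~\ref{lem:final}(a), the final level of $L$ is at least $v_i(L)-u_i>z$. This proves the claim.

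Initially $\ell(V)=\sum_{i\in I}c_i$ and $\Omega^\tau(V\setminus S_z)\le\sum_{i\in I}\min\{c_i,\tau_i\}$. So the quantity $G$ of Lemma~\ref{lem:mono} starts at no less than $\sum_{i\in I}(c_i-\tau_i)^+$, and that lemma completes the proof.
\end{proof}

\subsection{Choosing the margins}

Fix $t>0$ attaining the maximum in $R(\YY)$. Define
\[
\theta(y)=\begin{cases}1/7 & y\le t/2,\\ t/(14y) & y>t/2,\end{cases}
\qquad\qquad
\Psi(y)=y\,\theta(y)=\min\Big\{\frac y7,\frac t{14}\Big\}\quad(y\ge0).
\]
The function $\Psi$ is non-decreasing with slope at most $1/7$. Since $0\le\theta\le1/7$, shifting an interval by $d\ge0$ gives
\begin{equation}\label{eq:shift}
\int_\alpha^\beta\theta(y-d)\,dy\ \le\ \int_\alpha^\beta\theta(y)\,dy+\frac d7\qquad(\alpha\le\beta).
\end{equation}

We now bound the welfare by a sum with one term per buyer. The two expressions in each term correspond to the buyer's shadow surviving and being deleted.

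\begin{lemma}\label{lem:account}
For any margins, the output of Algorithm~\ref{alg} satisfies
\[
\SW(\XX)+n\eps\ \ge\ \sum_{i\in I}\min\Big\{\phi_i+\Psi(c_i),\ \ c_i-\int_{\phi_i}^{w_i}\theta(y)\,dy\Big\}.
\]
\end{lemma}
\begin{proof}
For every real $y$ we have
\[
1-\theta(y)=\frac67+\int_{t/2}^\infty\mathbf 1[y>z]\,\frac{t}{14z^2}\,dz.
\]
Combining the inequalities of Lemma~\ref{lem:route} with these weights gives
\[
\sum_{i\in N}\big(p_i-\Psi(p_i)\big)+\sum_{i\in I}\big(s_i-\Psi(s_i)\big)\ \ge\ \sum_{i\in I}\int_0^{c_i}\big(1-\theta(h_i(y))\big)\,dy .
\]
By Lemma~\ref{lem:final}(b), $\SW(\XX)+n\eps\ge\sum_{i\in N}(p_i+u_i)$. Substitute the last display, and drop the non-negative terms $u_i+\Psi(p_i)$ for $i\notin I$. We obtain $\SW(\XX)+n\eps\ge\sum_{i\in I}\Lambda_i$, where
\[
\Lambda_i=u_i+\Psi(p_i)+\Psi(s_i)+c_i-s_i-\int_0^{c_i}\theta(h_i(y))\,dy .
\]
Fix $i\in I$ and omit the subscript.

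If $s=0$, then~\eqref{eq:shift} and $u\ge0$ give
\[
\Lambda\ \ge\ u+c-\int_\phi^w\theta(y-u)\,dy\ \ge\ c-\int_\phi^w\theta(y)\,dy .
\]

If $s>0$, let $d=u-\phi$. By Lemma~\ref{lem:final}(c), $d\ge0$ and $p\ge(s-d)^+$. The integral in $\Lambda$ equals $s\,\theta(s-d)+\int_s^c\theta(y-d)\,dy$. Since $s\le(s-d)^++d$, its first part satisfies
\[
s\,\theta(s-d)\ \le\ \Psi\big((s-d)^+\big)+\frac d7\ \le\ \Psi(p)+\frac d7 .
\]
Its second part is at most $(c-s)/7$, because $s\le c$. Therefore
\[
\Lambda\ \ge\ \phi+\frac67\,d+\Psi(s)+\frac67(c-s)\ \ge\ \phi+\Psi(c),
\]
where the last step uses the slope bound on $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $g_i=t/200$ if $w_i\ge t$, and $g_i=0$ otherwise, so that $\sum_i g_i=R(\YY)/200$. Choose
\[
\phi_i=\begin{cases}\dfrac5{12}w_i & \text{if } w_i\le\dfrac67t,\\[2mm] \dfrac{w_i}2-\dfrac t{14}+g_i & \text{if } w_i>\dfrac67t.\end{cases}
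\]
In both cases $\frac5{12}w_i\le\phi_i<\frac12w_i$. We show that both expressions in Lemma~\ref{lem:account} are at least $w_i/2+g_i$, again omitting the subscript.

Suppose $w\le6t/7$. Then $g=0$ and $c=7w/12\le t/2$. Hence $\phi+\Psi(c)=5w/12+w/12=w/2$. Also $c-\int_\phi^w\theta\ge6c/7=w/2$.

Suppose $w>6t/7$. Then $c=w/2+t/14-g\ge t/2$, so $\phi+\Psi(c)=w/2+g$. Using $\theta(y)\le t/(14y)$ for $y>0$,
\[
c-\int_\phi^w\theta(y)\,dy\ \ge\ \frac w2-g+\frac t{14}\Big(1-\ln\frac w\phi\Big).
\]
If $w<t$, then $g=0$ and $w/\phi\le12/5<e$, so this is at least $w/2$. If $w\ge t$, then $\phi\ge3w/7$ and $\ln(7/3)<0.86$. The last term is then at least $t/100=2g$, so the whole is at least $w/2+g$.

Thus for every small $\eps$, Algorithm~\ref{alg} returns an $\eps$-stable pair with welfare at least $\frac12\SW(\YY)+\frac1{200}R(\YY)-n\eps$. Lemma~\ref{lem:limit} finishes the proof.
\end{proof}

Taking $\YY$ to be optimal gives the following.

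\begin{corollary}
Let $\Delta$ be the ratio between the largest and smallest positive values in an optimal allocation. There is a CWE whose welfare is at least a
\[
\frac12+\frac1{200\,(1+\ln\min\{n,m,\Delta\})}
\]
fraction of the optimum.
\end{corollary}
\begin{proof}
Order the positive values as $w_1\ge\dots\ge w_k$, where $k\le\min\{n,m\}$, and write $R=R(\YY)$. Since $w_j\le R/j$, we have $\SW(\YY)\le R(1+\ln k)$. Moreover,
\[
\SW(\YY)=kw_k+\int_{w_k}^{w_1}|\{i:w_i\ge z\}|\,dz\ \le\ R(1+\ln\Delta).
\]
Now apply Theorem~\ref{th:main}.
\end{proof}

\section{A poly-time guarantee}

When the winners of $\YY$ have comparable values, it is enough to add a flat fee to the half-value reserves. We use the algorithm of~\cite{FGL} in the form stated in~\cite[Theorem~3.1]{DFTW}. As in those papers, a demand query returns a buyer's best collection of given bundles at given prices.

\begin{theorem}[\cite{FGL,DFTW}]\label{th:fgl}
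Given a partition of the items into priced bundles, one can use polynomially many demand queries to find a coarser partition, prices for it, and an assignment of at most one bundle to each buyer, such that:
\begin{enumerate}
\item[(i)] each assigned bundle costs at least the total initial price of its parts;
\item[(ii)] each unassigned bundle is an initial bundle at its initial price;
\item[(iii)] each buyer's assignment maximizes its utility among all collections of bundles.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $k=|I|$ and $w=\min_{i\in I}w_i$. Given $\YY$, one can find a CWE $(\XX,\pp)$ with $\SW(\XX)\ge\frac12\SW(\YY)+\frac1{10}kw$ using polynomially many demand queries.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:fgl} to the items of $V$, with bundles $Y_i$ priced at $r_i=w_i/2+3w/10<w_i$ for $i\in I$. Collecting all unsold items into $X_0$ at a prohibitive price gives a CWE.

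Split $I$ into $I_0$, $I_1$ and $I_2$ according to whether $Y_i$ is unsold, sold on its own, or sold as part of a larger bundle. Let their sizes be $k_0$, $k_1$ and $k_2$. Welfare is the sum of the prices paid and the utilities, and we assign these as follows.
\begin{itemize}
\item For $i\in I_0$, the utility of buyer $i$ is at least $w_i-r_i>0$.
\item For $i\in I_1$, the price of $Y_i$ plus the utility of buyer $i$ is at least $w_i\ge w_i/2+w/2$.
\item For $i\in I_2$, the bundle $Y_i$ contributes at least $r_i$ to a price paid.
\end{itemize}
Summing,
\[
\SW(\XX)\ \ge\ \tfrac12\SW(\YY)+w\Big(\tfrac12k_1+\tfrac3{10}k_2-\tfrac3{10}k_0\Big)
=\tfrac12\SW(\YY)+\tfrac1{10}kw+\tfrac25w\Big(k_1+\tfrac12k_2-k_0\Big).
\]
Every buyer in $I_0$ has positive utility, and so holds a sold bundle. At most $k_1+k_2/2$ bundles are sold, so the last term is non-negative.
\end{proof}

\begin{corollary}
If the positive values in $\YY$ are within a factor $\Delta$ of one another, a CWE with welfare at least $\big(\frac12+\frac1{10\Delta}\big)\SW(\YY)$ can be found with polynomially many demand queries. For equal values the guarantee is $3/5$.
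\end{corollary}

\section{Open Problems}

First, the conjecture of~\cite{FGL} that $2/3$ is always attainable remains open, as does the existence of any absolute constant above $1/2$. By Theorem~\ref{th:main}, a sequence of markets approaching $1/2$ would need $R(\YY)=o(\SW(\YY))$ for optimal $\YY$. Its optimal welfare would thus be spread over an unbounded number of value scales, with no scale carrying a constant share. Can the gains from different scales be collected simultaneously?

Second, Algorithm~\ref{alg} needs exact optimal reassignments of the keepers, because Lemma~\ref{lem:exchange} relies on them. Can the guarantee of Theorem~\ref{th:main} be achieved with polynomially many demand queries?

Finally, the three-item example of~\cite{FGL} that limits the guarantee to $2/3$ has an optimal allocation with equal values. For such markets the answer now lies between $3/5$ and $2/3$, and they seem a natural first case of the conjecture.

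\end{document}
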